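\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{{\rm F\ell}}
\newcommand{\Fla}{\Fl(a,n)}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bull}{_{\bullet}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof of the partial Horn recursion]{A short proof of the partial Horn recursion for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond proved that Levi-movable products of Schubert classes on a type A flag variety are characterized by a Horn recursion. His theorem contains the Horn recursion for Grassmannians, and his proof quotes that result along with a numerical criterion of Belkale and Kumar. We give a short proof of the whole theorem, these two results included, from Kleiman transversality and linear algebra. The new step replaces the parameter spaces and dimension counts in the geometric proofs of Horn's conjecture by two elementary motions of flags. We also recover Richmond's product formula for the structure coefficients.
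\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Schubert calculus is to decide when the integer $c$ in a product of Schubert classes
\begin{equation}\label{product}
\prod_{k=1}^s[X_{w^k}]=c[pt]
\end{equation}
is nonzero. For a Grassmannian the answer is a list of linear inequalities indexed by the nonzero products on smaller Grassmannians. This form of Horn's conjecture~\cite{Ho62} follows from the work of Klyachko~\cite{Kly98} and Knutson and Tao~\cite{KT99}. Other routes to it pass through quivers~\cite{DW00} or through a direct comparison of honeycombs with Hermitian matrices~\cite{MPW26}. Belkale~\cite{Be06} found a proof within intersection theory, which was simplified by Purbhoo~\cite{Pu06} and by Sherman~\cite{Sh15}. Berline, Vergne and Walter~\cite{BVW17} give a complete account of Sherman's version.

Richmond~\cite{Ri09} extended the recursion to the Levi-movable products on a partial flag variety, and wrote their coefficients as products of Grassmannian coefficients. In this paper we prove both results without assuming any form of Horn's conjecture.

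\subsection{The recursion for partial flag varieties}
Let $a=\{0<a_1<\cdots<a_r<n\}$ and let $\Fla$ be the variety of flags in $\C^n$ with dimensions $a_1,\ldots,a_r$. Write $[n]:=\{1,\ldots,n\}$, $a_0:=0$ and $a_{r+1}:=n$, and divide $[n]$ into the blocks $A_i:=\{a_{i-1}+1,\ldots,a_i\}$, of sizes $b_i$. Let $B$, $P$ and $L$ be the groups of upper triangular, block upper triangular and block diagonal matrices in $GL_n$. Then $\Fla=GL_n/P$, and we call its base point $o$. Let $S_n(a)$ be the set of permutations of $[n]$ which increase on each block; for the Grassmannian $\Gr(d,n)$ we write $S_n(d)$. Each $w\in S_n(a)$ gives a Schubert cell $X^\circ_w:=Bwo$, with closure $X_w$.

Following Belkale and Kumar~\cite{BK06}, an $s$-tuple $(w^1,\ldots,w^s)$ with $\sum_k\codim X_{w^k}=\dim\Fla$ is \emph{$L$-movable} if the cells $l_k(w^k)^{-1}X^\circ_{w^k}$ are transverse at $o$ for generic $(l_1,\ldots,l_s)\in L^s$. Scalars act trivially, so $SL_n$ would give the same notion.

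\begin{definition}
For $w\in S_n(a)$ and $A\subseteq[n]$, let $w_A$ be the permutation of $[\,|A|\,]$ whose values are in the same relative order as the values of $w$ on $A$. For $i<j$, put $w_{i,j}:=w_{A_i\cup A_j}\in S_{b_i+b_j}(b_i)$.
\end{definition}

\begin{thm}[{\cite[Theorem 2]{Ri09}}]\label{main}
Suppose that $w^1,\ldots,w^s\in S_n(a)$ and $\sum_k\codim X_{w^k}=\dim\Fla$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The coefficient $c$ in \eqref{product} is nonzero, and for every $t\in[r]$,
\begin{equation}\label{numerical}
\sum_{k=1}^s\sum_{\alpha=1}^{a_t}\big(n-a_t+\alpha-w^k(\alpha)\big)=a_t(n-a_t).
\end{equation}
\item[(ii)] $(w^1,\ldots,w^s)$ is $L$-movable.
\item[(iii)] For all $i<j$ in $[r+1]$, the product $\prod_k[X_{w^k_{i,j}}]$ is a nonzero multiple of $[pt]$ in $H^*(\Gr(b_i,b_i+b_j))$.
\item[(iv)] For all $i<j$ in $[r+1]$ we have $\sum_k\codim X_{w^k_{i,j}}=b_ib_j$, and
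\begin{equation}\label{horn}
\sum_{k=1}^s\sum_{t=1}^d\Big(b_j+u^k(t)-w^k_{i,j}(u^k(t))\Big)\leq db_j
\end{equation}
whenever $1\leq d<b_i$ and $u^1,\ldots,u^s\in S_{b_i}(d)$ are such that $\prod_k[X_{u^k}]$ is a nonzero multiple of $[pt]$ in $H^*(\Gr(d,b_i))$.
\end{enumerate}
\end{thm}

We compare the first three conditions in Section~\ref{SEC_conormal}, by writing conormal spaces as block matrices. This part is known to be short. We use the weight argument behind \cite[Theorem 15]{BK06}, in essentially the form given by Knutson and Purbhoo~\cite[Proposition 2]{KP11}.

The depth of the theorem is in $(iv)\Rightarrow(iii)$, which \cite{Ri09} quotes from \cite{Kly98,KT99}, and this is where our proof is new. One has to show that certain subspaces of a tensor product $V\otimes W$, defined by flags on $V$ and $W$, are independent. The simplest earlier proof that we know is Sherman's \cite[Proposition 3.1 and Appendix B]{Sh15}, based on ideas of Belkale and of Schofield~\cite{Sc92}. We keep its plan, which is to restrict the problem to the kernel $S\subset V$ of a tangent vector $\phi$ and use induction. That plan has two difficult steps.

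The first is to show that restriction to $S$ loses no linear relations. Sherman does this for general $\phi$, by constructing a parameter space of flags and maps, computing its dimension in two ways, and bounding the tangent space of an auxiliary Schubert intersection. We perturb one flag on $W$ (Lemma~\ref{perturb}). This takes a few lines, and it works for every $\phi$ and for arbitrary subspaces. The second is to show that the flags induced on $S$ are generic, although $S$ depends on all the flags. We do not need this statement. Since $\phi$ is not required to be general, we can hold it fixed and move the flags on $V$ by $GL(S)$ (Proposition~\ref{independent}).

\subsection{Factoring structure coefficients}
The fibers of the projection $f:\Fla\to\Gr(a_1,n)$ are copies of $\Fl(a_\gamma,n-a_1)$, where $a_\gamma:=\{a_2-a_1<\cdots<a_r-a_1\}$. For $w\in S_n(a)$, let $w_1\in S_n(a_1)$ be determined by $w_1(A_1)=w(A_1)$, and let $w_\gamma:=w_{[n]\setminus A_1}$.

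\begin{thm}[{\cite[Theorem 3]{Ri09}}]\label{factor}
Let $(w^1,\ldots,w^s)$ be $L$-movable. Let $c$, $c_1$ and $c_\gamma$ be the coefficients of $[pt]$ in $\prod_k[X_{w^k}]$, $\prod_k[X_{w^k_1}]$ and $\prod_k[X_{w^k_\gamma}]$. Then $c=c_1c_\gamma$.
\end{thm}

Section~\ref{SEC_coeff} proves this by counting points fiber by fiber, as in \cite{Ri09} and \cite[Lemma 1]{KP11}. Here too there is no need to know that induced flags are generic. The formula was extended to all types in \cite{Re08,Ri12} and refined in type A in \cite{KP11}.

\section{Preliminaries on Schubert cells}

The words open, closed and generic refer to the Zariski topology. We often use that finitely many nonempty open subsets of an irreducible variety have a common point. Subspaces are \emph{independent} if their sum is direct.

\subsection{Generic intersections}
The one theorem we quote is Kleiman's transversality theorem~\cite{Kl74}, in its usual form for Schubert cells.

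\begin{thm}[Kleiman]\label{kleiman}
Let $w^1,\ldots,w^s\in S_n(a)$. For generic $(g_1,\ldots,g_s)\in GL_n^s$, the cells $g_kX^\circ_{w^k}$ meet transversally, and their intersection is dense in $\bigcap_kg_kX_{w^k}$. In particular, for $c>0$ we have $\prod_k[X_{w^k}]=c[pt]$ if and only if these cells have exactly $c$ common points.
\end{thm}

\subsection{A criterion for non-vanishing}
The trace form identifies the cotangent space of $\Fla$ at $o$ with the space $\nil$ of strictly block upper triangular matrices. The group $P$ acts on it by $p\cdot x:=pxp^{-1}$. The cell $w^{-1}X^\circ_w$ is the orbit of $o$ under $w^{-1}Bw$, whose Lie algebra is spanned by the matrix units $e_{\alpha\beta}$ with $w(\alpha)\leq w(\beta)$. Its conormal space at $o$ is therefore
\begin{equation}\label{conormal}
N_w:=\langle\, e_{\alpha\beta}\in\nil\ |\ w(\alpha)<w(\beta)\,\rangle.
\end{equation}
The following criterion is standard; see for instance \cite[Proposition 1]{KP11}.

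\begin{prop}\label{criterion}
The product $\prod_k[X_{w^k}]$ is a nonzero multiple of $[pt]$ if and only if there are $p_1,\ldots,p_s\in P$ with
\begin{equation}\label{direct}
\nil=\bigoplus_{k=1}^s p_k\cdot N_{w^k}.
\end{equation}
\end{prop}

\begin{proof}
We have $o\in gX_w^\circ$ exactly when $g\in Pw^{-1}B$. So the translates of $X^\circ_w$ through $o$ are the cells $pw^{-1}X^\circ_w$ with $p\in P$, and their conormal spaces are the $p\cdot N_w$. Thus \eqref{direct} says that $s$ such translates are transverse at $o$ and that their codimensions add up to $\dim\Fla$. If the product is a nonzero multiple of $[pt]$, Theorem~\ref{kleiman} gives a transverse point of intersection, which we can move to $o$. Conversely, by the implicit function theorem a transverse point of intersection survives all small motions of the cells. Among these motions are generic ones, and Theorem~\ref{kleiman} applies.
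\end{proof}

Condition \eqref{direct} is open. Hence $(w^1,\ldots,w^s)$ is $L$-movable if and only if \eqref{direct} holds for some $p_1,\ldots,p_s\in L$.

\section{Conormal spaces of flag varieties}\label{SEC_conormal}

Let $Q_i\subseteq\C^n$ be the coordinate subspace of the block $A_i$, so that $L=\prod_iGL(Q_i)$. The $(i,j)$ block $\nil_{i,j}=Q_i\otimes Q_j^*$ of $\nil$ is the cotangent space of $\Gr(b_i,Q_i\oplus Q_j)$ at $Q_i$. Formula \eqref{conormal} involves only the relative order of the values of $w$, so
\begin{equation}\label{blocks}
N_w=\bigoplus_{i<j}N_{w_{i,j}},\qquad N_{w_{i,j}}\subseteq\nil_{i,j}.
\end{equation}
Say that the block $\nil_{i,j}$ and its matrix units have \emph{height} $j-i$. The group $L$ preserves each block. If $p\in P$ has block diagonal part $l$ and $x\in\nil_{i,j}$, then
\begin{equation}\label{triangular}
p\cdot x=l\cdot x+(\text{terms of height greater than } j-i).
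\end{equation}
In particular, for a Grassmannian $P$ acts on $\nil$ through $L$.

\subsection*{Proof of $(ii)\Leftrightarrow(iii)$ in Theorem~\ref{main}}
Let $U_{i,j}$ be the open set of $(l_1,\ldots,l_s)\in L^s$ for which
\begin{equation}\label{directij}
\nil_{i,j}=\bigoplus_{k=1}^s l_k\cdot N_{w^k_{i,j}}.
\end{equation}
By \eqref{blocks}, condition $(ii)$ says that the sets $U_{i,j}$ have a common point. By Proposition~\ref{criterion} for $\Gr(b_i,Q_i\oplus Q_j)$, condition $(iii)$ says that each of them is nonempty. These are equivalent because $L^s$ is irreducible.\hfill$\Box$

\subsection*{Proof of $(i)\Leftrightarrow(ii)$ in Theorem~\ref{main}}
There are $\sum_{\alpha\leq a_t}(n-w(\alpha))$ pairs $(\alpha,\beta)$ with $\alpha\leq a_t$ and $w(\alpha)<w(\beta)$, and $\sum_{\alpha\leq a_t}(a_t-\alpha)$ of them have $\beta\leq a_t$. So \eqref{numerical} can be written as
\begin{equation}\label{cuts}
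\sum_{i\leq t<j}\ \sum_{k=1}^s\dim N_{w^k_{i,j}}=\sum_{i\leq t<j}\dim\nil_{i,j}.
\end{equation}
If $(ii)$ holds, this follows from \eqref{directij}, and $c\neq0$ by Proposition~\ref{criterion}.

Assume $(i)$ and choose $p_k\in P$ satisfying \eqref{direct}. Write the isomorphism
$$\bigoplus_kN_{w^k}\to\nil,\qquad (x_1,\ldots,x_s)\mapsto\sum_kp_k\cdot x_k,$$
as a square matrix in the bases of matrix units. Adding \eqref{cuts} over all $t\in[r]$ shows that the two bases have the same total height. By \eqref{triangular}, a nonzero term in the expansion of the determinant matches each column with a row of at least the same height, and hence of exactly the same height. By \eqref{triangular} again, the determinant is unchanged when each $p_k$ is replaced by its block diagonal part. This proves $(ii)$.\hfill$\Box$

\section{Horn's inequalities}\label{SEC_horn}

Let $V$ and $W$ be vector spaces of dimensions $b$ and $m$. Endomorphisms of either space act on $V\otimes W$ through the corresponding factor.

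The next lemma is a dual form of \cite[Proposition 3.1]{Sh15}, for arbitrary subspaces and arbitrary $\phi$. Its proof is the classical perturbation of a matrix of maximal rank, as in Flanders~\cite{Fl62}. A similar vanishing occurs in the proof of Hirschowitz's theorem on general vector bundles; see \cite[Section 8.2]{De26}.

\begin{lemma}\label{perturb}
Let $N^1,\ldots,N^s\subseteq V\otimes W$ be subspaces with sum $\Sigma$, and suppose that $\dim\sum_kh_kN^k\leq\dim\Sigma$ for all $h_1,\ldots,h_s\in GL(W)$. Let $\phi$ be a linear form on $V\otimes W$ which vanishes on $\Sigma$, and put
$$S:=\{v\in V\ |\ \phi(v\otimes W)=0\}.$$
If $x_1+\cdots+x_s=0$ with $x_k\in N^k$, then every $x_k$ lies in $S\otimes W$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $x_1$. Let $A\in\End(W)$. For $\epsilon\neq0$, the space $\Sigma_\epsilon:=(1+\epsilon A)N^1+N^2+\cdots+N^s$ contains
$$\epsilon^{-1}\big((1+\epsilon A)x_1+x_2+\cdots+x_s\big)=Ax_1.$$
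It also contains vectors which tend to a basis of $\Sigma$ as $\epsilon\to0$. If $Ax_1\notin\Sigma$, it follows that $\dim\Sigma_\epsilon>\dim\Sigma$ for small $\epsilon\neq0$, contrary to the hypothesis. Hence $\phi(Ax_1)=0$ for every $A$.

Write $x_1=\sum_qv_q\otimes z_q$, where the $z_q$ are a basis of $W$. For any $q$ and any $z\in W$ there is an $A$ with $Ax_1=v_q\otimes z$. Thus every $v_q$ lies in $S$.
\end{proof}

Let $\Fl(V)$ be the variety of complete flags on $V$. For $F\bull\in\Fl(V)$, $G\bull\in\Fl(W)$ and a partition $\lambda=(m\geq\lambda_1\geq\cdots\geq\lambda_b\geq0)$, define
$$N_\lambda(F\bull,G\bull):=\sum_{\alpha=1}^bF_\alpha\otimes G_{\lambda_\alpha}=\bigoplus_{\alpha=1}^bv_\alpha\otimes G_{\lambda_\alpha},$$
where $v_1,\ldots,v_b$ is any basis with $v_\alpha\in F_\alpha$. A subspace $S\subseteq V$ of dimension $d$ has an induced flag $F\bull(S)$. It lies in the Schubert cell $X_u^\circ(F\bull)\subseteq\Gr(d,V)$, where $u(1)<\cdots<u(d)$ are the indices $\alpha$ at which $\dim(S\cap F_\alpha)$ jumps. Choosing the basis so that $v_{u(1)},\ldots,v_{u(d)}\in S$, we see that
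\begin{equation}\label{restrict}
N_\lambda(F\bull,G\bull)\cap(S\otimes W)=N_\mu(F\bull(S),G\bull),\qquad \mu=(\lambda_{u(1)},\ldots,\lambda_{u(d)}).
\end{equation}

Now take partitions $\lambda^1,\ldots,\lambda^s$ and tuples of flags $\cF\in\Fl(V)^s$ and $\cG\in\Fl(W)^s$, and write $N^k:=N_{\lambda^k}(F^k\bull,G^k\bull)$. For $S\in\bigcap_kX^\circ_{u^k}(F^k\bull)\subseteq\Gr(d,V)$, put
\begin{equation}\label{delta}
\delta(S):=\sum_{k=1}^s\dim\big(N^k\cap(S\otimes W)\big)-\dim(S\otimes W)=\sum_{k=1}^s\sum_{t=1}^d\lambda^k_{u^k(t)}-dm.
\end{equation}
This number does not depend on $\cG$.

\begin{definition}
The tuple $\cF$ is \textbf{admissible} for $\lambda^1,\ldots,\lambda^s$ if $\delta(S)\leq0$ for all subspaces $S\subseteq V$, including $S=V$.
\end{definition}

If the $N^k$ are independent, then so are their intersections with $S\otimes W$, and hence $\cF$ is admissible. Admissibility is also an open condition. Indeed, the pairs $(\cF,S)$ with $\delta(S)>0$ form a closed subset of $\Fl(V)^s\times\Gr(d,V)$ by semicontinuity of the dimension of an intersection of subspaces, and $\Gr(d,V)$ is projective.

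\begin{prop}\label{independent}
If some tuple is admissible for $\lambda^1,\ldots,\lambda^s$, then $N^1,\ldots,N^s$ are independent for some $(\cF,\cG)$.
\end{prop}

\begin{proof}
Call $(\cF,\cG)$ \emph{maximal} if it maximizes $\dim\sum_kN^k$ for the given partitions. The maximal pairs form a nonempty open set, and so do their images in $\Fl(W)^s$. There are only finitely many tuples of partitions of the above kind on spaces of dimension at most $b$. We can therefore fix one $\cG$ which, for each of these tuples, belongs to a maximal pair. We prove the proposition with this $\cG$ by induction on $\dim V\leq b$. The case $V=0$ is trivial.

Choose $\cF$ admissible with $(\cF,\cG)$ maximal; both conditions are open and nonempty. If $\sum_kN^k=V\otimes W$, then the sum is direct because $\delta(V)\leq0$. Otherwise let $\phi\neq0$ be a linear form vanishing on the sum, and let $S\subsetneq V$ be as in Lemma~\ref{perturb}. Let $GL(S)$ act on $V$ by fixing a chosen complement of $S$ pointwise. This action preserves $\phi$, since $gv-v\in S$ for all $g\in GL(S)$ and $v\in V$. Consider two open conditions on $(g_1,\ldots,g_s)\in GL(S)^s$:
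\begin{enumerate}
\item[(a)] the pair $\big((g_1F^1\bull,\ldots,g_sF^s\bull),\cG\big)$ is maximal;
\item[(b)] the spaces $g_k\big(N^k\cap(S\otimes W)\big)$ are independent.
\end{enumerate}
Condition (a) holds at the identity. By \eqref{restrict}, the spaces $N^k\cap(S\otimes W)$ have the form $N_{\mu^k}(F^k\bull(S),G^k\bull)$. The induced flags are admissible for $\mu^1,\ldots,\mu^s$, because a subspace of $S$ has the same value of $\delta$ in $S$ as in $V$. As $GL(S)$ is transitive on $\Fl(S)$, the induction hypothesis shows that (b) holds somewhere.

Choose $(g_1,\ldots,g_s)$ satisfying both conditions. The spaces $g_kN^k=N_{\lambda^k}(g_kF^k\bull,G^k\bull)$ are annihilated by $\phi$, and by (a) they satisfy the hypothesis of Lemma~\ref{perturb}. So in any relation $x_1+\cdots+x_s=0$ with $x_k\in g_kN^k$ we have
$$x_k\in g_kN^k\cap(S\otimes W)=g_k\big(N^k\cap(S\otimes W)\big).$$
By (b), every $x_k$ is zero. Thus the spaces $g_kN^k$ are independent.
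\end{proof}

It remains to compare admissibility with the inequalities \eqref{horn}. For this we use the familiar uniqueness of an extremal destabilizing subspace, as in Belkale~\cite{Be01}.

\subsection*{Proof of $(iii)\Leftrightarrow(iv)$ in Theorem~\ref{main}}
Fix $i<j$. Take $V=Q_i$ and $W=Q_j^*$, so that $b=b_i$ and $m=b_j$, and put $\lambda^k_\alpha:=m+\alpha-w^k_{i,j}(\alpha)$ for $\alpha\in[b]$. By \eqref{conormal}, $N_{w^k_{i,j}}$ consists of the $b\times m$ matrices whose row $\alpha$ is supported in the last $\lambda^k_\alpha$ columns for each $\alpha$. Its $L$-translates are therefore exactly the spaces $N_{\lambda^k}(F\bull,G\bull)$.

Both $(iii)$ and $(iv)$ require that $\sum_k\dim N^k=bm$, so we assume this. By \eqref{directij}, condition $(iii)$ for $i,j$ then says that the $N^k$ are independent for some $(\cF,\cG)$. By Proposition~\ref{independent} and the remarks before it, this holds if and only if a generic $\cF$ is admissible. Let $\cF$ be generic, and in particular let it satisfy Theorem~\ref{kleiman} for each of the finitely many choices of $d$ and $(u^1,\ldots,u^s)$.

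Suppose that $\cF$ is admissible. If $\prod_k[X_{u^k}]$ is a nonzero multiple of $[pt]$, there is a point $S\in\bigcap_kX^\circ_{u^k}(F^k\bull)$. By \eqref{delta}, the inequality $\delta(S)\leq0$ is \eqref{horn}.

Suppose that $\cF$ is not admissible. For any subspaces $N,U,U'$ of $V\otimes W$ we have $N\cap(U+U')\supseteq(N\cap U)+(N\cap U')$. Taking $N=N^k$, $U=S\otimes W$ and $U'=S'\otimes W$ gives
$$\delta(S+S')+\delta(S\cap S')\geq\delta(S)+\delta(S').$$
So the subspaces which maximize $\delta$ are closed under intersection, and one of them, say $S$, is contained in all the others. Since $\delta(S)>0=\delta(0)=\delta(V)$, its dimension satisfies $1\leq d<b$. Let $X^\circ_{u^k}(F^k\bull)$ be the cells containing $S$. By \eqref{delta}, any common point of these cells is a $d$-dimensional maximizer of $\delta$, and so equals $S$. Theorem~\ref{kleiman} gives $\prod_k[X_{u^k}]=[pt]$, and \eqref{horn} fails for this tuple because $\delta(S)>0$.\hfill$\Box$

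\begin{rem}
The proof shows that in $(iv)$ it is enough to use the tuples with $\prod_k[X_{u^k}]=[pt]$. This refinement of Horn's inequalities is due to Belkale~\cite{Be01}.
\end{rem}

\section{The product formula}\label{SEC_coeff}

We first describe the fibers of $f$ on a Schubert cell. By equivariance, $f(X^\circ_w)=X^\circ_{w_1}$. The part of $w^{-1}X^\circ_w$ over $f(o)=Q_1$ is the orbit of $o$ under the stabilizer of $Q_1$ in $w^{-1}Bw$. The image of this stabilizer in $GL(\C^n/Q_1)$ is the group of all invertible matrices supported on the positions $(\alpha,\beta)$ with $\alpha,\beta>a_1$ and $w(\alpha)\leq w(\beta)$. The orbit is therefore $w_\gamma^{-1}X^\circ_{w_\gamma}$. By equivariance again, for every $g\in GL_n$ and $V\in gX^\circ_{w_1}$, the set $gX^\circ_w\cap f^{-1}(V)$ is a translate of $X^\circ_{w_\gamma}$ in $f^{-1}(V)\simeq\Fl(a_\gamma,n-a_1)$. In particular,
\begin{equation}\label{codims}
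\codim X_w=\codim X_{w_1}+\codim X_{w_\gamma}.
\end{equation}

\subsection*{Proof of Theorem~\ref{factor}}
By \eqref{numerical} with $t=1$, the codimensions of the $X_{w^k_1}$ add up to $\dim\Gr(a_1,n)$. By \eqref{codims}, those of the $X_{w^k_\gamma}$ add up to the dimension of a fiber. Choose $(g_1,\ldots,g_s)$ satisfying Theorem~\ref{kleiman} for both
$$Z:=\bigcap_kg_kX_{w^k}\qquad\text{and}\qquad Z_1:=\bigcap_kg_kX_{w^k_1}.$$
These sets have $c$ and $c_1$ points, all lying in the open cells, and $f(Z)\subseteq Z_1$.

Fix $V\in Z_1$ and let $Y_k:=g_kX^\circ_{w^k}\cap f^{-1}(V)$, a translate of $X^\circ_{w^k_\gamma}$. We have
$$\bigcap_k\overline{Y_k}\ \subseteq\ Z\cap f^{-1}(V)\ =\ \bigcap_kY_k,$$
so the three sets are equal. At any point $z$ of this set, $\bigcap_kT_zY_k\subseteq\bigcap_kT_z(g_kX^\circ_{w^k})=0$. Hence the Schubert varieties $\overline{Y_k}$ meet only at smooth points, and transversally in the fiber. It follows that $Z\cap f^{-1}(V)$ has $c_\gamma$ points. Summing over $V\in Z_1$ gives $c=c_1c_\gamma$.\hfill$\Box$

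\begin{rem}
Since $(w_\gamma)_{i,j}=w_{i+1,j+1}$, Theorem~\ref{main}$(iii)$ shows that $(w^1_\gamma,\ldots,w^s_\gamma)$ is again Levi-movable. Iterating Theorem~\ref{factor} writes $c$ as a product of nonzero coefficients of the Grassmannians $\Gr(b_i,n-a_{i-1})$. For complete flags these are projective spaces, and we recover the equality $c=1$ of \cite[Corollary 4]{Ri09}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be01} P. Belkale, \emph{Local systems on $\mathbb{P}^1-S$ for $S$ a finite set}, Compositio Math. \textbf{129} (2001), 67--86.

\bibitem{Be06} P. Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. \textbf{15} (2006), 133--173.

\bibitem{BK06} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006), 185--228.

\bibitem{BVW17} N. Berline, M. Vergne and M. Walter, \emph{The Horn inequalities from a geometric point of view}, Enseign. Math. \textbf{63} (2017), 403--470.

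\bibitem{De26} A. Debnath, \emph{Counting maximal subbundles on singular curves}, arXiv:2611.36970.

\bibitem{DW00} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{Fl62} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Ho62} A. Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{Kl74} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Kly98} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

\bibitem{KP11} A. Knutson and K. Purbhoo, \emph{Product and puzzle formulae for $GL_n$ Belkale--Kumar coefficients}, Electron. J. Combin. \textbf{18} (2011); arXiv:1008.4979.

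\bibitem{KT99} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{MPW26} A. Moitra, A. Postnikov and D. Woodruff, \emph{Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710.

\bibitem{Pu06} K. Purbhoo, \emph{Two-step flag manifolds and the Horn conjecture}, arXiv:math/0603131.

\bibitem{Re08} N. Ressayre, \emph{Multiplicative formulas in cohomology of $G/P$ and in quiver representations}, arXiv:0812.2122.

\bibitem{Ri09} E. Richmond, \emph{A partial Horn recursion in the cohomology of flag varieties}, J. Algebraic Combin. \textbf{30} (2009), 1--17; arXiv:math/0703462.

\bibitem{Ri12} E. Richmond, \emph{A multiplicative formula for structure constants in the cohomology of flag varieties}, Michigan Math. J. \textbf{61} (2012), 3--17; arXiv:0812.1856.

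\bibitem{Sc92} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{Sh15} C. Sherman, \emph{Geometric proof of a conjecture of King, Tollu, and Toumazet}, arXiv:1505.06551.

\end{thebibliography}

\end{document}
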